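\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dens}{dens}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Commutative von Neumann algebras as Banach spaces]{Maximal ideals of operators on and isomorphic classification of commutative\\ von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B03, 46B26, 47L10; Secondary 03E04, 46E30, 46H10}

\begin{abstract}
We find all maximal ideals of the algebra of operators on $X$, where $X$ is an arbitrary commutative von Neumann algebra $L_\infty(\mu)$ or an arbitrary $L_1$-space. Such a space splits, in an essentially unique way, into finitely many mutually incomparable primary spaces, and each of them accounts for exactly one maximal ideal. We then ask when two commutative von Neumann algebras are isomorphic as Banach spaces, a question answered by Rosenthal for $\sigma$-finite measures. In general the answer involves Shelah's covering numbers and depends on the axioms of set theory. Under the Generalised Continuum Hypothesis we give a complete list of the isomorphism types. We also show that a $1$-injective space that embeds isomorphically into a $1$-injective space $Y$ embeds isometrically into $\ell_\infty(Y)$. Consequently, the Banach--Mazur distance between isomorphic commutative von Neumann algebras is bounded by an absolute constant.
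\end{abstract}

\maketitle

\section{Introduction and the statements of the main results}

This paper deals with two questions about the most familiar injective Banach spaces, the commutative von Neumann algebras $X=L_\infty(\mu)$. What are the maximal ideals of the algebra $\mathscr{B}(X)$ of operators on $X$? When are two such spaces isomorphic? Johnson, Kania and Schechtman (\cite{jks}) answered the first question for purely atomic measures by proving that $\mathscr{B}(\ell_\infty(\lambda))$ has a unique maximal ideal, and they pointed out that uniqueness may fail for other measures. Rosenthal (\cite{ros2}) answered the second one for $\sigma$-finite measures, where the density of $L_1(\mu)$ is a complete invariant of the infinite-dimensional spaces. We consider both questions with no restriction on the measure.

Let $D^\tau=\{-1,1\}^\tau$ carry the usual product probability, so that $D^0$ is a single point. By Maharam's theorem, every space $L_p(\mu)$ is isometric to
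\begin{equation}\label{maharam}
\Big(\bigoplus_{i\in I}L_p(D^{\tau_i})\Big)_{\ell_p},
\end{equation}
where each $\tau_i$ is either $0$ or an infinite cardinal. We call the family $(\tau_i)_{i\in I}$ \emph{level} if $I$ is infinite and
\[
|\{j\in I\colon \tau_j\ge\tau_i\}|=|I|\qquad(i\in I).
\]
In that case we call the space \eqref{maharam} an \emph{elementary} $L_p$-space. Examples are $\ell_p(\lambda)$, $L_p(D^\kappa)$ and $\ell_p(\lambda,L_p(D^\kappa))$, for infinite $\lambda$ and $\kappa$. The first question has the following complete answer.

\begin{theorem}\label{ideals}
Let $p\in\{1,\infty\}$ and let $X=L_p(\mu)$ be infinite-dimensional. Then
\[
X\cong E_1\oplus\cdots\oplus E_n,
\]
where $E_1,\ldots,E_n$ are elementary $L_p$-spaces, none of which is isomorphic to a complemented subspace of another. These spaces are primary, and they are determined by $X$ up to order and isomorphism. The algebra $\mathscr{B}(X)$ has exactly $n$ maximal ideals, namely
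\[
\mathscr{M}_{E_j}(X)=\{T\in\mathscr{B}(X)\colon I_{E_j}\text{ does not factor through }T\}\qquad(j=1,\ldots,n).
\]
In particular, $X$ is primary if and only if $\mathscr{B}(X)$ has a unique maximal ideal, and this happens if and only if $n=1$.
\end{theorem}

For $p=\infty$, injectivity shows that $\mathscr{M}_{E_j}(X)$ consists of the operators that are not bounded below on any copy of $E_j$. (Section~2 contains the terminology, and the results stated here are proved in Section~4.) As far as we know, the maximal ideals of $\mathscr{B}(L_p(\mu))$, $p\in\{1,\infty\}$, had been identified only for the following spaces, all of which arise from countable $\tau_i$.
\begin{itemize}
\item $\ell_1(\lambda)$ (\cite{daws}) and $\ell_\infty(\lambda)$ (\cite{jks}). The latter case includes $L_\infty[0,1]\cong\ell_\infty$.
\item $L_1[0,1]$ (\cite{es}; see also \cite{djs}).
\item $\ell_1(\lambda,L_1[0,1])$, and thus $C[0,1]^*$. This is a recent theorem of Acuaviva (\cite{acu}). Primariness of $C[0,1]^*$ had been obtained earlier by Acuaviva and Kania (\cite{ak}) under the negation of the Continuum Hypothesis.
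\end{itemize}
Among the new examples are $L_1(D^\kappa)$ and $L_\infty(D^\kappa)$ for every uncountable $\kappa$, as well as many spaces of measures.

\begin{corollary}\label{duals}
Let $K$ be a compact space of infinite weight $\kappa$ that maps continuously onto $[0,1]^\kappa$. Then $C(K)^*$ is primary and $\mathscr{B}(C(K)^*)$ has a unique maximal ideal. This applies to $\ell_\infty(\lambda)^*$ for every infinite $\lambda$.
\end{corollary}

We turn to the second question. Every elementary $L_\infty$-space is isomorphic to one of the spaces
\[
E(\lambda,\kappa)=\ell_\infty\big(\lambda,L_\infty(D^\kappa)\big)\qquad(\omega\le\lambda\le\kappa)
\]
(Lemma~\ref{standard}). For instance, $\ell_\infty(\lambda)\cong E(\lambda,\lambda)$ and $L_\infty(D^\kappa)\cong E(\omega,\kappa)$. Theorem~\ref{ideals} therefore reduces the classification problem to deciding which of these spaces embed into which. Rosenthal's theorem suggests that $\lambda$ and $\kappa$ should both be invariants. This is true of $\lambda$, but not of $\kappa$.

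Denote by $\cov(\kappa,\lambda)$ the least cardinality of a family $\mathscr{P}$ of subsets of $\kappa$, each of size at most $\lambda$, such that every subset of $\kappa$ of size at most $\lambda$ is covered by countably many members of $\mathscr{P}$. This is Shelah's covering number $\cov(\kappa,\lambda^+,\lambda^+,\omega_1)$; see \cite{shelah}.

\begin{theorem}\label{embeddings}
Let $\omega\le\lambda\le\kappa$ and $\omega\le\lambda'\le\tau$ be cardinal numbers.
\begin{enumerate}
\item[(i)] $E(\lambda',\tau)$ embeds into $E(\lambda,\kappa)$ if and only if $\lambda'\le\lambda$ and $L_\infty(D^\tau)$ embeds into $E(\lambda,\kappa)$.
\item[(ii)] If $\kappa\ge2^{2^\lambda}$ and $\tau$ is regular, then $L_\infty(D^\tau)$ embeds into $E(\lambda,\kappa)$ if and only if $\tau\le\cov(\kappa,\lambda)$.
\item[(iii)] If $\omega<\cf\kappa\le\lambda$, then $L_\infty(D^{\kappa^+})$ embeds into $E(\lambda,\kappa)$.
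\item[(iv)] If $\kappa$ is a strong limit cardinal of countable cofinality, then $L_\infty(D^\tau)$ embeds into $E(\lambda,\kappa)$ if and only if $\tau\le\kappa$.
\item[(v)] If $\lambda^\omega=\lambda$ and $\kappa\le2^\lambda$, then $L_\infty(D^\tau)$ embeds into $E(\lambda,\kappa)$ if and only if $\tau\le2^\lambda$.
\end{enumerate}
\end{theorem}

The results above are theorems of ZFC. With the Generalised Continuum Hypothesis (GCH) they give a full classification.

\begin{theorem}\label{gch}
Assume {\rm GCH}. Every infinite-dimensional space $L_\infty(\mu)$ is isomorphic to exactly one space of the form
\[
E(\lambda_1,\kappa_1)\oplus\cdots\oplus E(\lambda_n,\kappa_n),\qquad \omega\le\lambda_1<\cdots<\lambda_n\le\kappa_n<\cdots<\kappa_1,
\]
where, for each $j$, either $\cf\kappa_j=\omega$ or $\cf\kappa_j>\lambda_j$. The algebra of operators on this space has exactly $n$ maximal ideals.
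\end{theorem}

Some set-theoretic assumption is needed here, and we can locate the first place at which it matters.

\begin{corollary}\label{independence}
Every infinite-dimensional space $L_\infty(\mu)$ with $\dens L_1(\mu)\le\omega_2$ is primary. On the other hand, it is independent of {\rm ZFC} whether $X=\ell_\infty(\omega_1)\oplus L_\infty(D^{\omega_3})$ is primary, and whether $\mathscr{B}(X)$ has one maximal ideal or two.
\end{corollary}

\begin{remark*}
By Theorem~\ref{embeddings}(iii), $L_\infty(D^{\omega_2})$ embeds into $\ell_\infty(\omega_1)$. The opposite is asserted in the remark following Theorem~1.2 in the arXiv version of \cite{jks}. The argument given there becomes correct if $\omega_2$ is replaced by $(2^{\omega_1})^+$.
\end{remark*}

Our last result concerns all $1$-injective spaces. It shows that, whatever the set theory, the embeddings and isomorphisms above can be chosen with uniform bounds.

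\begin{theorem}\label{isometric}
Let $X$ and $Y$ be $1$-injective Banach spaces. If $X$ embeds isomorphically into $Y$, then $X$ embeds isometrically into $\ell_\infty(Y)$.

Consequently, if $L_\infty(\mu)$ embeds isomorphically into $L_\infty(\nu)$, then it does so isometrically, and the Banach--Mazur distance between any two isomorphic spaces of this form is bounded by an absolute constant.
\end{theorem}

Two things are left open. We do not know whether $L_p(D^\kappa)$ is primary for all $\kappa$ when $1<p<\infty$ and $p\ne2$. Also, without GCH, Theorem~\ref{embeddings} does not cover every triple $(\lambda,\kappa,\tau)$.

\section{Preliminaries}

The scalars may be real or complex. Operators are bounded and linear, $X\cong Y$ means that $X$ and $Y$ are isomorphic, and embeddings are isomorphic embeddings unless we say otherwise. We write $\ell_p(\lambda,X)$ for the $\ell_p$-sum of $\lambda$ copies of $X$, and $\ell_p(X)=\ell_p(\omega,X)$. The identity $I_E$ \emph{factors through} an operator $T$ if $I_E=ATB$ for some operators $A$ and $B$. A space $X$ is \emph{primary} if $X\cong Y\oplus Z$ implies $X\cong Y$ or $X\cong Z$. We use Pe\l czy\'nski's decomposition method (\cite{pel}) in the following form.

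\begin{lemma}\label{pelczynski}
Suppose that $Z\cong\ell_p(Z)$ for some $p\in[1,\infty]$ and that $Y$ is isomorphic to a complemented subspace of $Z$. Then $Y\oplus Z\cong Z$. If, moreover, $Z$ is isomorphic to a complemented subspace of $Y$, then $Y\cong Z$. The constants in the conclusions depend only on those in the hypotheses.
\end{lemma}

A compact Hausdorff space $K$ is \emph{Stonean} if the closure of each open set is open. The $1$-injective spaces are, up to isometry, the spaces $C(K)$ with $K$ Stonean, and every isomorphic copy of such a space is complemented in any superspace. A bounded continuous function on a dense open subset of a Stonean space has a unique continuous extension to the whole space. For these facts see \cite{lacey}. By Gleason's theorem (\cite{gleason}), every continuous map from a compact Hausdorff space onto a Stonean space has a continuous right inverse. For a clopen set $U$ we denote by $P_U$ the operator of multiplication by $\one_U$.

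Let $T\colon C(K)\to C(L)$ be an operator, where $K$ and $L$ are Stonean. For a clopen set $U\subseteq K$ put
\[
|T|\one_U=\sup\{|Tf|\colon |f|\le\one_U\},
\]
the supremum being taken in the lattice of real continuous functions on $L$. This is finitely additive in $U$, because $|Tf|+|Tg|=\sup_{|z|=1}|T(f+zg)|$ pointwise. It therefore defines a positive operator $|T|\colon C(K)\to C(L)$, the \emph{modulus} of $T$, and
\[
\big\||T|\big\|\le\|T\|,\qquad |Tf|\le|T||f|\quad(f\in C(K)).
\]

By $L_\infty(\mu)$ we always mean the dual of $L_1(\mu)$. In the complex case these are exactly the commutative von Neumann algebras. We identify the space \eqref{maharam} with $L_p(\Omega)$, where $\Omega$ is the disjoint union of the probability spaces $\Omega_i=D^{\tau_i}$, and we put $\Omega_J=\bigcup_{i\in J}\Omega_i$ for $J\subseteq I$. The algebra $L_\infty(\Omega)$ is of the form $C(K)$ with $K$ Stonean, the clopen sets corresponding to measurable sets modulo null sets. Maharam's theorem (\cite{maharam}; see also \cite{lacey}) gives the representation \eqref{maharam}. It also shows that $L_p(U)$ is isometric to $L_p(D^\tau)$ whenever $\tau$ is $0$ or infinite and $U\subseteq D^\tau$ has positive measure. In particular, $L_p(D^\tau)$ is isometric to $\ell_p(L_p(D^\tau))$ for infinite $\tau$.

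For $R\subseteq\tau$, let $\mathbb{E}_R$ be the conditional expectation onto the functions on $D^\tau$ that depend only on the coordinates in $R$. Each $f\in L_\infty(D^\tau)$ depends on countably many coordinates. If $f$ depends only on $R$, then martingale convergence gives
\begin{equation}\label{norming}
\|f\|_\infty=\sup\{\|\mathbb{E}_bf\|_\infty\colon b\subseteq R\text{ finite}\}.
\end{equation}
A \emph{cylinder based on} a finite set $b$ is a subset of $D^\tau$ obtained by prescribing the coordinates in $b$.

Finally, we quote Rosenthal's theorem (\cite[Section~3]{ros2}) that $L_\infty(D^\kappa)\not\cong L_\infty(D^\tau)$ for distinct infinite cardinals $\kappa$ and $\tau$. By Lemma~\ref{pelczynski}, $L_\infty(D^\tau)$ does not embed into $L_\infty(D^\kappa)$ when $\tau>\kappa$. We need this only for $\kappa=\omega$.

\section{Auxiliary results}

We begin by showing that an operator on an elementary space is almost scalar on a large band. The first lemma adapts an argument used by Drewnowski and Roberts (\cite{dr}) for $\ell_\infty/c_0$.

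\begin{lemma}\label{local}
Let $K$ be Stonean, $T\in\mathscr{B}(C(K))$ and $\varepsilon>0$. Every non-empty clopen set $V\subseteq K$ contains a non-empty clopen set $U$ such that $\|P_U(T-cI)P_U\|\le\varepsilon$ for some scalar $c$.
\end{lemma}

\begin{proof}
Put $\eta=\varepsilon/3$. Let $a$ be the infimum of the numbers $\|\one_W|T|\one_W\|$ over all non-empty clopen sets $W\subseteq V$, and fix $W$ for which this number is less than $a+\eta$.

If $W'\subseteq W$ is clopen, then $|T|\one_{W'}\ge a$ on $W'$. Otherwise there would be a number $a'<a$ and a non-empty clopen set $W''\subseteq W'$ with $|T|\one_{W''}\le|T|\one_{W'}\le a'$ on $W''$, contrary to the definition of $a$. It follows that $|T|\one_{W\setminus W'}\le\eta$ on $W'$.

Let $g=T\one_W$ and let $f$ be a simple continuous function with $|f|\le\one_W$. If $f$ takes the constant value $b$ on a clopen set $W'\subseteq W$, then on $W'$ we have
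\[
|Tf-gf|=|T(f-b\one_W)|\le2|T|\one_{W\setminus W'}\le2\eta .
\]
By density, $|Tf-gf|\le2\eta$ on $W$ whenever $|f|\le\one_W$. It remains to choose a non-empty clopen set $U\subseteq W$ on which $g$ is within $\eta$ of a constant $c$.
\end{proof}

Let $(\tau_i)_{i\in I}$ be a level family and let $\lambda=|I|$. We call a set $J\subseteq I$ \emph{large} if $|\{j\in J\colon\tau_j\ge\tau_i\}|=\lambda$ for every $i\in I$. Thus $I$ is large, and so is the range of any injection $\pi\colon I\to I$ satisfying $\tau_{\pi(i)}\ge\tau_i$ for all $i$.

\begin{lemma}\label{large}
Let $J\subseteq I$ be large and let $p\in\{1,\infty\}$.
\begin{enumerate}
\item[(i)] If $J$ is split into finitely many sets, then one of them is large.
\item[(ii)] $J$ contains $\lambda$ pairwise disjoint large sets.
\item[(iii)] $\ell_p(\lambda,L_p(\Omega))$ is isometric to a $1$-complemented subspace of $L_p(\Omega_J)$. Consequently, $L_p(\Omega_J)\cong L_p(\Omega)\cong\ell_p(\lambda,L_p(\Omega))\cong\ell_p(L_p(\Omega))$.
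\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that no piece is large, and choose for each piece an index witnessing this. The chosen index with the greatest $\tau_i$ witnesses that $J$ is not large.

(ii), (iii) A recursion of length $\lambda$ produces an injection $\pi\colon I\times I\to J$ with $\tau_{\pi(i,k)}\ge\tau_k$. The sets $\{\pi(i,k)\colon k\in I\}$, $i\in I$, are large and pairwise disjoint. Since $L_p(D^{\tau_k})$ is $1$-complemented in $L_p(D^{\tau_{\pi(i,k)}})$, the first assertion of (iii) follows. The second is obtained from Lemma~\ref{pelczynski} with $Z=\ell_p(\lambda,L_p(\Omega))$.
\end{proof}

When the $\tau_i$ are all equal, the next statement is Rosenthal's lemma (\cite[Lemma~1.1]{ros1}). The proof follows Kupka's proof of that lemma (\cite{kupka}).

\begin{lemma}\label{free}
Let $(\nu_i)_{i\in I}$ be positive, finitely additive measures on the power set of $I$ with $\sup_i\nu_i(I)<\infty$, and let $\varepsilon>0$. Then there is a large set $J$ such that $\nu_i(J\setminus\{i\})<\varepsilon$ for all $i\in J$.
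\end{lemma}

\begin{proof}
Let $s$ be the infimum of $\sup_{j\in H}\nu_j(H)$ over all large sets $H$, and fix a large $H$ for which the supremum is less than $s+\varepsilon/2$. Take pairwise disjoint large sets $H_i\subseteq H$ ($i\in I$). The set $\{j\in H_i\colon\tau_j\ge\tau_i\}$ is large, so it has an element $\pi(i)$ with $\nu_{\pi(i)}(H_i)>s-\varepsilon/2$. Then $\nu_{\pi(i)}(H\setminus H_i)<\varepsilon$. The range $J$ of $\pi$ is large, and $J\setminus\{\pi(i)\}\subseteq H\setminus H_i$ for each $i$.
\end{proof}

\begin{proposition}\label{factor}
Let $p\in\{1,\infty\}$, let $E$ be an elementary $L_p$-space and let $T\in\mathscr{B}(E)$. Then $I_E$ factors through $T$ or through $I_E-T$.
\end{proposition}

\begin{proof}
Write $E=L_p(\Omega)$ and put $\varepsilon=1/7$. We claim that there are a large set $J$, sets $U_i\subseteq\Omega_i$ of positive measure ($i\in J$) and a scalar $c$ such that $U=\bigcup_{i\in J}U_i$ satisfies
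\begin{equation}\label{scalar}
\|P_U(T-cI)P_U\|\le3\varepsilon.
\end{equation}
The case $p=1$ follows from the case $p=\infty$ applied to $T^*$, so let $p=\infty$.

Apply Lemma~\ref{free} to the measures $\nu_i(A)=\int_{\Omega_i}|T|\one_{\Omega_A}$. We obtain a large set $J$ and, for each $i\in J$, a set $V_i\subseteq\Omega_i$ of positive measure on which $|T|\one_{\Omega_{J\setminus\{i\}}}\le\varepsilon$. By Lemma~\ref{local}, there are sets $U_i\subseteq V_i$ of positive measure and scalars $c_i$ with $\|P_{U_i}(T-c_iI)P_{U_i}\|\le\varepsilon$. Since $|c_i|\le\|T\|+\varepsilon$, Lemma~\ref{large}(i) lets us shrink $J$ so that $|c_i-c|\le\varepsilon$ for some $c$ and all $i\in J$. If $|f|\le\one_U$ and $i\in J$, then on $U_i$
\[
|Tf-cf|\le|T(\one_{U_i}f)-c_if|+|c_i-c|+|T|\one_{\Omega_{J\setminus\{i\}}}\le3\varepsilon.
\]
This proves \eqref{scalar}.

One of $|c|$ and $|1-c|$ is at least $1/2>3\varepsilon$. Hence $P_UTP_U$ or $P_U(I-T)P_U$ is invertible on $L_p(U)$. By Maharam's theorem and Lemma~\ref{large}(iii), $L_p(U)\cong L_p(\Omega_J)\cong E$.
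\end{proof}

Next we compare elementary spaces with one another.

\begin{lemma}\label{standard}
Let $X$ be the elementary $L_\infty$-space given by a level family $(\tau_i)_{i\in I}$. Then $X\cong E(\lambda,\kappa)$, where $\lambda=|I|$ and $\kappa=\max\{\lambda,\sup_i\tau_i\}$. Moreover, $c_0(\lambda')$ embeds into $X$ if and only if $\lambda'\le\lambda$.
\end{lemma}

\begin{proof}
Clearly $X$ embeds into $E(\lambda,\kappa)$. By Lemmas~\ref{pelczynski} and \ref{large}(iii), for the first assertion it is enough to embed $L_\infty(D^\kappa)$ into $X$. If $\kappa=\lambda$, then by \eqref{norming} the averages over cylinders embed $L_\infty(D^\kappa)$ into $\ell_\infty(\lambda)\subseteq X$. Otherwise $\kappa$ is the union of its initial segments $\tau_i$, and $f\mapsto(\mathbb{E}_{\tau_i}f)_{i\in I}$ is an isometry, again by \eqref{norming}.

Certainly $X$ contains $c_0(\lambda)$. Suppose that $\lambda'>\lambda$ and that $(x_\alpha)_{\alpha<\lambda'}$ in $X$ is equivalent to the unit vector basis of $c_0(\lambda')$. Then the finite sums of the functions $|x_\alpha|$ are uniformly bounded. For each $\alpha$ there are $i\in I$ and $k\in\mathbb{N}$ with $\int_{\Omega_i}|x_\alpha|>1/k$. Infinitely many $\alpha$ share the same pair $(i,k)$, a contradiction.
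\end{proof}

For $L_1$-spaces the comparison holds no surprises. We record the following standard fact because it allows one to compute the number $n$ in Theorem~\ref{ideals} when $p=1$.

\begin{proposition}
Let $X$ and $Y$ be the elementary $L_1$-spaces given by level families $(\tau_i)_{i\in I}$ and $(\sigma_j)_{j\in J}$. Then $X$ is isomorphic to a complemented subspace of $Y$ if and only if $|I|\le|J|$ and each $\tau_i$ is at most some $\sigma_j$.
\end{proposition}

\begin{proof}
If the conditions hold, there is an injection $\pi\colon I\to J$ with $\sigma_{\pi(i)}\ge\tau_i$, which gives a complemented embedding. Conversely, suppose that $X$ is complemented in $Y$. Lemma~\ref{standard}, applied to the duals, gives $|I|\le|J|$. If $\tau_i$ is infinite, then the coordinate functions on $D^{\tau_i}$ give a copy of $\ell_2(\tau_i)$ in $Y$. A weakly compact subset of an $\ell_1$-sum is uniformly small outside finitely many summands. Hence $\ell_2(\tau_i)$ embeds into a finite sum of the spaces $L_1(D^{\sigma_j})$, and $\tau_i\le\sigma_j$ for some $j$.
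\end{proof}

The unexpected embeddings of $L_\infty$-spaces all come from the next lemma. Families of maps like the ones in it go back to Engelking and Kar\l owicz (\cite{ek}). They have been used to construct small non-null subsets of $D^\tau$; see \cite{kra}.

\begin{lemma}\label{hash}
Suppose that there are maps $h_i\colon\tau\to\kappa$ $(i<\lambda)$ such that each countable subset of $\tau$ is mapped injectively by some $h_i$. Then $L_\infty(D^\tau)$ embeds isometrically into $E(\lambda,\kappa)$.
\end{lemma}

\begin{proof}
Define $\pi_i\colon D^\kappa\to D^\tau$ by $\pi_i(x)=x\circ h_i$. For $f\in L_\infty(D^\tau)$ and a finite set $b\subseteq\tau$, regard $\mathbb{E}_bf$ as a continuous function. Then $(\mathbb{E}_bf)\circ\pi_i$ is well defined and has norm at most $\|f\|$. Fix an ultrafilter $\mathscr{U}$ on the finite subsets of $\tau$ that contains the sets $\{b\colon b\supseteq a\}$ for all finite $a$, and put
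\[
T_if=\text{weak*-}\lim_{b\to\mathscr{U}}\,(\mathbb{E}_bf)\circ\pi_i.
\]
Each $T_i$ is a linear contraction into $L_\infty(D^\kappa)$.

Let $f$ depend only on a countable set $C$, and choose $i$ such that $h_i$ is injective on $C$. The map $x\mapsto\pi_i(x)|_C$ from $D^\kappa$ to $D^C$ preserves measure, and $\mathbb{E}_bf=\mathbb{E}_{b\cap C}f\to f$ in $L_1(D^C)$. Thus $T_if$ has the same distribution as $f$, and $\|T_if\|=\|f\|$. Hence $f\mapsto(T_if)_{i<\lambda}$ is an isometry.
\end{proof}

To rule out embeddings we need sets of positive measure that are small for many finitely additive measures at once. We obtain them by combining the end-homogeneous sequences of Erd\H{o}s and Rado (\cite{er}) with a martingale estimate.

\begin{lemma}\label{small}
Let $0<\varepsilon<1$ and let $(A_\alpha)_{\alpha<\tau}$ be independent subsets of $D^\tau$, each of measure $\varepsilon$. Let $\Delta$ be a set of positive, finitely additive measures of mass at most $1$ on the measure algebra of $D^\tau$, and put $\chi=2^{\max\{|\Delta|,\omega\}}$. Then there is a set $M_\Delta\subseteq\tau$ with $|M_\Delta|\le\chi$ that has the following property.

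For every $\alpha\in\tau\setminus M_\Delta$ and every $\eta>0$ there is a set $G$ of measure at least $1-\eta$, belonging to the algebra generated by $\{A_\beta\colon\beta\ne\alpha\}$, such that
\[
\nu(A_\alpha\cap G)\le4\varepsilon\qquad(\nu\in\Delta).
\]
\end{lemma}

\begin{proof}
For a finite set $b\subseteq\tau$, let $\mathscr{F}_b$ be the finite algebra generated by $\{A_\beta\colon\beta\in b\}$. The \emph{type} over $b$ of an index $\alpha\notin b$ is the function $(\nu,C)\mapsto\nu(A_\alpha\cap C)$ on $\Delta\times\mathscr{F}_b$. There are at most $\chi$ types over each $b$. Closing off in countably many steps, we find a set $M_\Delta$ of size at most $\chi$ such that, for each finite $b\subseteq M_\Delta$, every type over $b$ is the type of an element of $M_\Delta\setminus b$.

Let $\alpha\notin M_\Delta$ and fix an integer $N\ge\max\{\varepsilon^{-3},(\varepsilon\eta)^{-1}\}$. Choose successively distinct $\beta_1,\ldots,\beta_N\in M_\Delta$ such that $\beta_j$ and $\alpha$ have the same type over $b_j=\{\beta_1,\ldots,\beta_{j-1}\}$. Put
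\[
G=\Big\{\frac1N\sum_{j=1}^N\one_{A_{\beta_j}}\le2\varepsilon\Big\}.
\]
By Chebyshev's inequality, the complement of $G$ has measure at most $1/(\varepsilon N)\le\eta$.

Fix $\nu\in\Delta$ and work in the finite algebra generated by $A_\alpha,A_{\beta_1},\ldots,A_{\beta_N}$, ignoring its $\nu$-null atoms. Let $m_j$ be the conditional expectation of $\one_{A_\alpha}$ given $\mathscr{F}_{b_j}$, with respect to $\nu$. By the choice of $\beta_j$, this is also the conditional expectation of $\one_{A_{\beta_j}}$. Hence the functions $d_j=\one_{A_{\beta_j}}-m_j$ are martingale differences bounded by $1$. They are orthogonal in $L_2(\nu)$, so
\[
\nu\Big(\Big|\frac1N\sum_{j=1}^Nd_j\Big|>\varepsilon\Big)\le\frac1{\varepsilon^2N}\le\varepsilon.
\]
At each point of $G$ outside this exceptional set, some $m_j$ is at most $3\varepsilon$. Let $C_j\in\mathscr{F}_{b_j}$ be the set on which $j$ is the first index with $m_j\le3\varepsilon$. Then
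\[
\nu(A_\alpha\cap G)\le\varepsilon+\sum_{j=1}^N\nu(A_\alpha\cap C_j)=\varepsilon+\sum_{j=1}^N\int_{C_j}m_j\,d\nu\le4\varepsilon.\qedhere
\]
\end{proof}

\begin{proposition}\label{obstruction}
Let $\omega\le\lambda\le\kappa$. The space $L_\infty(D^\tau)$ does not embed into $E(\lambda,\kappa)$ in either of the following cases:
\begin{enumerate}
\item[(a)] $\kappa$ is an uncountable strong limit cardinal of countable cofinality and $\tau>\kappa$;
\item[(b)] $\kappa\ge2^\lambda$ and $\tau>\cov(\kappa,\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T\colon L_\infty(D^\tau)\to E(\lambda,\kappa)$ be a contraction, let $S=|T|$ and let $0<\varepsilon<1$. It suffices to find a set $B$ of positive measure with $\|S\one_B\|\le4\varepsilon$. Fix independent sets $(A_\alpha)_{\alpha<\tau}$ of measure $\varepsilon$. For $i<\lambda$ and a cylinder $Z\subseteq D^\kappa$, let $\nu_{i,Z}(A)$ be the average over $Z$ of the $i$th component of $S\one_A$. These are positive, finitely additive measures of mass at most $1$.

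(a) There are at most $\kappa$ measures $\nu_{i,Z}$, so they can be distributed into sets $\Delta_1,\Delta_2,\ldots$, each of size less than $\kappa$. As $\kappa$ is an uncountable strong limit cardinal, $|M_{\Delta_n}|<\kappa$ for every $n$. Choose $\alpha\notin\bigcup_nM_{\Delta_n}$, and let $G_n$ be given by Lemma~\ref{small} for $\Delta_n$ and $\eta=2^{-n-1}$. By independence,
\begin{equation}\label{setB}
B=A_\alpha\cap\bigcap_{n=1}^\infty G_n
\end{equation}
has measure at least $\varepsilon/2$. We have $\nu_{i,Z}(B)\le4\varepsilon$ for all $i$ and $Z$, so $\|S\one_B\|\le4\varepsilon$ by \eqref{norming}.

(b) Let $\mathscr{P}$ be a family of least size as in the definition of $\cov(\kappa,\lambda)$. Since $\mathscr{P}$ covers $\kappa$ and $\kappa>\lambda$, we have $|\mathscr{P}|\ge\kappa\ge2^\lambda$. We may suppose that $\mathscr{P}$ is closed under finite unions. For $R\in\mathscr{P}$, let $\Delta(R)$ consist of the measures $\nu_{i,Z}$ with $Z$ based on a finite subset of $R$. Then $|M_{\Delta(R)}|\le2^\lambda$. As $|\mathscr{P}|<\tau$, there is $\alpha<\tau$ that belongs to none of the sets $M_{\Delta(R)}$.

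We construct sets $R_1\subseteq R_2\subseteq\cdots$ in $\mathscr{P}$ and sets $G_n\subseteq D^\tau$, starting with any $R_1$. Given $R_n$, take $G_n$ from Lemma~\ref{small} for $\Delta(R_n)$ and $\eta=2^{-n-1}$, and put $B_n=A_\alpha\cap G_1\cap\cdots\cap G_n$. The $\lambda$ components of $S\one_{B_n}$ together depend on at most $\lambda$ coordinates. Cover these coordinates by sets $R_{n,k}\in\mathscr{P}$ ($k\in\mathbb{N}$), and put
\[
R_{n+1}=R_n\cup\bigcup_{l,k\le n}R_{l,k}.
\]

The set $B$ defined by \eqref{setB} again has positive measure. Let $g=\inf_nS\one_{B_n}$. Then $0\le S\one_B\le g$, and every component of $g$ depends only on $R=\bigcup_nR_n$. A cylinder $Z$ based on a finite subset of $R$ is based on a subset of some $R_n$. The average of the $i$th component of $g$ over $Z$ is therefore at most $\nu_{i,Z}(B_n)\le4\varepsilon$. By \eqref{norming}, $\|S\one_B\|\le\|g\|\le4\varepsilon$.
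\end{proof}

\section{Proofs of Theorems~\ref{ideals}, \ref{embeddings}, \ref{gch} and \ref{isometric}}

We now assemble the results of the previous section. Each corollary is proved after the theorems on which it depends.

\begin{proof}[Proof of Theorem~\ref{ideals}]
Represent $X$ as in \eqref{maharam}. Since $L_p(D^\tau)$ is isometric to $\ell_p(L_p(D^\tau))$ for infinite $\tau$, we may suppose that each non-zero value of $\tau_i$ occurs infinitely often. Then $I$ is infinite. We show by induction on $|I|$ that such a family splits into finitely many level families.

If the family is not level, let $\tau$ be its least value for which $J=\{j\colon\tau_j\ge\tau\}$ has size less than $|I|$. Then $\tau\ne0$, so $J$ is infinite and the inductive hypothesis applies to it. For $i\notin J$ there are $|I|$ indices $j$ with $\tau_j\ge\tau_i$, and fewer than $|I|$ of them lie in $J$. Thus $(\tau_i)_{i\in I\setminus J}$ is level.

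It follows that $X$ is isometric to a finite $\ell_p$-sum of elementary spaces. By Lemmas~\ref{pelczynski} and \ref{large}(iii), a summand that is isomorphic to a complemented subspace of another one can be deleted without changing the isomorphism type. After finitely many deletions we reach the required decomposition $E_1\oplus\cdots\oplus E_n$. Let $Q_1,\ldots,Q_n$ be the corresponding projections on $X$.

Write $\mathscr{M}_j=\mathscr{M}_{E_j}(X)$; sets of this kind were introduced by Dosev and Johnson (\cite{dj}). Clearly $\mathscr{M}_j$ is stable under multiplication on either side. If $I_{E_j}=A(S+T)B$, then Proposition~\ref{factor}, applied to $ASB$, shows that $I_{E_j}$ factors through $ASB$ or through $ATB$. Hence $\mathscr{M}_j$ is closed under addition, and so it is an ideal.

The identity of $E_j$ factors through $Q_k$ exactly when $E_j$ is isomorphic to a complemented subspace of $E_k$, that is, when $j=k$. Thus the ideals $\mathscr{M}_j$ are proper and pairwise incomparable. An ideal that is not contained in $\mathscr{M}_j$ contains $Q_j$. Since $Q_1+\cdots+Q_n=I_X$, every proper ideal is contained in some $\mathscr{M}_j$. Therefore $\mathscr{M}_1,\ldots,\mathscr{M}_n$ are precisely the maximal ideals.

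Suppose that $X\cong F_1\oplus\cdots\oplus F_m$ is another decomposition of the same kind. Its coordinate projections cannot all lie in $\mathscr{M}_j$, so $E_j$ is isomorphic to a complemented subspace of some $F_k$. Likewise, $F_k$ is isomorphic to a complemented subspace of some $E_l$. Then $l=j$, and $E_j\cong F_k$ by Lemma~\ref{pelczynski}. By symmetry, the two lists agree up to order and isomorphism.

Finally, suppose that an elementary space $E$ equals $Y\oplus Z$. By Proposition~\ref{factor}, one of $Y$ and $Z$ contains a complemented copy of $E$, and by Lemma~\ref{pelczynski} it is isomorphic to $E$. So elementary spaces are primary. If $n\ge2$, then uniqueness shows that neither $E_1$ nor $E_2\oplus\cdots\oplus E_n$ is isomorphic to $X$, so $X$ is not primary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{duals}]
A representation \eqref{maharam} of $C(K)^*$ is given by the Maharam types of any maximal family of mutually singular, homogeneous Radon probabilities on $K$. There are at most $2^\kappa$ such measures, and each has type at most $\kappa$.

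As $[0,1]^\kappa$ contains $2^\kappa$ pairwise disjoint copies of $D^\kappa$, the space $K$ contains $2^\kappa$ pairwise disjoint closed sets that map onto $D^\kappa$. Each of them carries a Radon probability whose image is the product measure. The homogeneous components of such a measure have type $\kappa$, because any measurable set is independent of all but countably many of the coordinates. We may therefore choose the maximal family to contain $2^\kappa$ measures of type $\kappa$. The family of types is then level, and Theorem~\ref{ideals} applies with $n=1$.

For the last assertion, $\beta\lambda$ has weight $2^\lambda$. It maps onto $[0,1]^{2^\lambda}$, since that cube has a dense subset of size $\lambda$ by the Hewitt--Marczewski--Pondiczery theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embeddings}]
We start with two simple observations. If $\tau\le\kappa$, then $L_\infty(D^\tau)$ embeds into $E(\lambda,\kappa)$. In the other direction, $E(\lambda,\kappa)$ has cardinality $\kappa^\lambda$, so
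\begin{equation}\label{count}
L_\infty(D^\tau)\text{ embeds into }E(\lambda,\kappa)\quad\Longrightarrow\quad\tau\le\kappa^\lambda.
\end{equation}

(i) Necessity follows from Lemma~\ref{standard}. For sufficiency, note that $E(\lambda,\kappa)$ is isometric to $\ell_\infty(\lambda,E(\lambda,\kappa))$.

(ii) Necessity is Proposition~\ref{obstruction}(b). For sufficiency we may suppose that $\kappa<\tau\le\cov(\kappa,\lambda)$. By recursion, choose functions $f_\alpha\colon\lambda\to\kappa$ ($\alpha<\tau$) such that the range of $f_\alpha$ is not covered by countably many of the ranges of the earlier functions. This is possible because $|\alpha|<\cov(\kappa,\lambda)$. The $\sigma$-ideal $\mathscr{I}_\alpha$ of subsets of $\lambda$ generated by the sets
\[
\{i<\lambda\colon f_\alpha(i)=f_\beta(i)\}\qquad(\beta<\alpha)
\]
is then proper. Since $\tau$ is regular and exceeds $2^{2^\lambda}$, there is a set $\Gamma\subseteq\tau$ of size $\tau$ on which $\mathscr{I}_\alpha$ has a constant value $\mathscr{I}$.

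Any two of the functions $f_\alpha$, $\alpha\in\Gamma$, agree only on a set in $\mathscr{I}$. Hence, for each countable $C\subseteq\Gamma$, there is $i<\lambda$ at which the values $f_\alpha(i)$, $\alpha\in C$, are pairwise distinct. Apply Lemma~\ref{hash} to the maps $h_i(\alpha)=f_\alpha(i)$ on $\Gamma$.

(iii) Let $\theta=\cf\kappa$. We construct $f_\alpha\colon\theta\to\kappa$ ($\alpha<\kappa^+$) by recursion. Write $\alpha$ as the union of an increasing family $(W_i)_{i<\theta}$ of sets of size less than $\kappa$, and choose $f_\alpha(i)\notin\{f_\beta(i)\colon\beta\in W_i\}$. Any two of these functions agree only on a bounded subset of $\theta$. As $\theta$ is regular and uncountable, any countably many of them take pairwise distinct values at some $i<\theta$. Since $\theta\le\lambda$, Lemma~\ref{hash} applies as before.

(iv) For $\kappa>\omega$ this follows from Proposition~\ref{obstruction}(a). For $\kappa=\omega$ it follows from Rosenthal's theorem quoted in Section~2.

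(v) Necessity follows from \eqref{count}. For a countable set $s\subseteq\lambda$, define $h_s(A)=A\cap s$ on the power set of $\lambda$. There are $\lambda^\omega=\lambda$ such maps, and each takes at most $2^\omega\le\lambda$ values. Every countable family of subsets of $\lambda$ is mapped injectively by one of them. By Lemma~\ref{hash}, $L_\infty(D^{2^\lambda})$ embeds into $E(\lambda,\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gch}]
Call a pair $(\lambda,\kappa)$ with $\omega\le\lambda\le\kappa$ \emph{reduced} if $\cf\kappa=\omega$ or $\cf\kappa>\lambda$. If $(\lambda,\kappa)$ is not reduced, then $(\lambda,\kappa^+)$ is. In that case $E(\lambda,\kappa)\cong E(\lambda,\kappa^+)$, by parts (i) and (iii) of Theorem~\ref{embeddings} and Lemma~\ref{pelczynski}. Together with Lemma~\ref{standard}, this shows that every elementary $L_\infty$-space is isomorphic to $E(\lambda,\kappa)$ for a reduced pair.

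Let $(\lambda,\kappa)$ be reduced. Then $L_\infty(D^\tau)$ embeds into $E(\lambda,\kappa)$ only if $\tau\le\kappa$. When $\cf\kappa=\omega$, this is Theorem~\ref{embeddings}(iv), because GCH makes $\kappa$ a strong limit. When $\cf\kappa>\lambda$, it follows from \eqref{count}, because GCH gives $\kappa^\lambda=\kappa$. By Theorem~\ref{embeddings}(i), $E(\lambda',\kappa')$ embeds into $E(\lambda,\kappa)$ if and only if $\lambda'\le\lambda$ and $\kappa'\le\kappa$.

The lists in the statement are exactly the non-empty finite antichains of reduced pairs for this order. The result now follows from Theorem~\ref{ideals}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{independence}]
If $\dens L_1(\mu)\le\omega_2$, then by Lemma~\ref{standard} each elementary summand of $L_\infty(\mu)$ is isomorphic to some $E(\lambda,\kappa)$ with $\kappa\le\omega_2$. By Theorem~\ref{embeddings}, $E(\omega_1,\omega_1)\cong E(\omega_1,\omega_2)$. This leaves the spaces
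\[
E(\omega,\omega),\quad E(\omega,\omega_1),\quad E(\omega,\omega_2),\quad E(\omega_1,\omega_2),\quad E(\omega_2,\omega_2),
\]
each of which embeds into the next. So $n=1$ in Theorem~\ref{ideals}.

Under GCH, $X\cong E(\omega,\omega_3)\oplus E(\omega_1,\omega_2)$ has $n=2$ by Theorem~\ref{gch}. It is also relatively consistent that $2^\omega=\omega_1$ and $2^{\omega_1}\ge\omega_3$. In that case $X\cong\ell_\infty(\omega_1)$ by Theorem~\ref{embeddings}(v) and Lemma~\ref{pelczynski}, so $n=1$.
\end{proof}

The last proof starts from the large atoms of the measures representing an embedding. This is a familiar device for $C(K)$-spaces; compare \cite{plebanek}. The difficulty lies in patching together possibly uncountably many local embeddings whose supports overlap.

\begin{proof}[Proof of Theorem~\ref{isometric}]
Write $X=C(K)$ and $Y=C(L)$ with $K$ and $L$ Stonean. Let $T\colon X\to Y$ satisfy $\delta\|f\|\le\|Tf\|\le\|f\|$ for some $\delta>0$, and put $M=|T|$. The set
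\[
Z=\{(x,y)\in K\times L\colon M\one_U(y)\ge\delta\text{ for every clopen }U\ni x\}
\]
is closed. For a fixed $x$, the compact sets $\{y\colon M\one_U(y)\ge\delta\}$, $U\ni x$, are non-empty and directed downwards. Hence $Z$ projects onto $K$. By Gleason's theorem there is a continuous map $\varphi\colon K\to L$ whose graph lies in $Z$. Thus the operator $Sf=(Mf)\circ\varphi$ on $C(K)$ satisfies $S\one_U\ge\delta$ on $U$, for each clopen set $U$.

Fix $\eta>0$. By Lemma~\ref{local} and Zorn's lemma, there are pairwise disjoint clopen sets $(U_\alpha)_{\alpha<\gamma}$ with dense union, and scalars $c_\alpha$, such that $\|P_{U_\alpha}(S-c_\alpha I)P_{U_\alpha}\|\le\eta$. Applying this estimate to $f$ and to $\one_K$, we get
\begin{equation}\label{ratio}
\left|\frac{M(\one_{U_\alpha}f)(\varphi(x))}{M\one_{U_\alpha}(\varphi(x))}-f(x)\right|\le\frac{2\eta}{\delta}\|f\|\qquad(x\in U_\alpha,\ f\in C(K)).
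\end{equation}

Let $V_\alpha$ be the closure of $\bigcup_{\beta<\alpha}U_\beta$. It is clopen and disjoint from $U_\alpha$. Put
\[
a_\alpha=M\one_{V_\alpha},\qquad b_\alpha=a_\alpha+M\one_{U_\alpha}.
\]
These functions take values in $[0,1]$, and $b_\alpha\le a_\beta$ whenever $\alpha<\beta$. Fix an integer $N>1/\delta$. For each $j=1,\ldots,N$, the open sets
\[
O_{\alpha,j}=\{y\in L\colon a_\alpha(y)<j/N<b_\alpha(y)\}\qquad(\alpha<\gamma)
\]
are pairwise disjoint. For $f\in C(K)$, let $R_jf$ be equal to $M(\one_{U_\alpha}f)/M\one_{U_\alpha}$ on $O_{\alpha,j}$, and to $0$ outside the closure of $\bigcup_\alpha O_{\alpha,j}$. This is a continuous function on a dense open subset of $L$, and it is bounded by $\|f\|$ because $M$ is positive. Extending it to $L$, we obtain a linear contraction $R_j\colon X\to Y$.

If $x\in U_\alpha$, then $b_\alpha(\varphi(x))-a_\alpha(\varphi(x))\ge\delta>1/N$, so $\varphi(x)\in O_{\alpha,j}$ for some $j$. Since $\bigcup_\alpha U_\alpha$ is dense, \eqref{ratio} gives
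\[
\max_{j\le N}\|R_jf\|\ge(1-2\eta/\delta)\|f\|\qquad(f\in X).
\]
The contractions obtained for $\eta=1,\frac12,\frac13,\ldots$ together define an isometric embedding of $X$ into $\ell_\infty(Y)$.

For the remaining assertions we may suppose that $Y=L_\infty(\nu)$ is infinite-dimensional. We saw in the proof of Theorem~\ref{ideals} that $Y$ is isometric to a finite $\ell_\infty$-sum of elementary spaces. By Lemma~\ref{large}(iii), $Y$ contains $\ell_\infty(Y)$ isometrically. Thus every $X=L_\infty(\mu)$ that embeds into $Y$ does so isometrically.

If $X\cong Y$, it follows that each of $X$, $Y$ and $\ell_\infty(Y)$ embeds isometrically into the other two. The images are $1$-complemented, by $1$-injectivity. Lemma~\ref{pelczynski} now bounds the distances from $X$ and from $Y$ to $\ell_\infty(Y)$ by an absolute constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acu} A. Acuaviva, \emph{Preservation of primariness under $\ell_1$-, $c_0$-, and $\ell_\infty$-sums of Banach spaces}, arXiv:2606.26417 (2026).

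\bibitem{ak} A. Acuaviva and T. Kania, \emph{Primariness and the primary factorisation property}, arXiv:2605.21711 (2026).

\bibitem{daws} M. Daws, \emph{Closed ideals in the Banach algebra of operators on classical non-separable spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{140} (2006), 317--332.

\bibitem{dj} D. Dosev and W. B. Johnson, \emph{Commutators on $\ell_\infty$}, Bull. London Math. Soc. \textbf{42} (2010), 155--169.

\bibitem{djs} D. Dosev, W. B. Johnson and G. Schechtman, \emph{Commutators on $L_p$, $1\le p<\infty$}, J. Amer. Math. Soc. \textbf{26} (2013), 101--127.

\bibitem{dr} L. Drewnowski and J. W. Roberts, \emph{On the primariness of the Banach space $\ell_\infty/c_0$}, Proc. Amer. Math. Soc. \textbf{112} (1991), 949--957.

\bibitem{es} P. Enflo and T. W. Starbird, \emph{Subspaces of $L^1$ containing $L^1$}, Studia Math. \textbf{65} (1979), 203--225.

\bibitem{ek} R. Engelking and M. Kar\l owicz, \emph{Some theorems of set theory and their topological consequences}, Fund. Math. \textbf{57} (1965), 275--285.

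\bibitem{er} P. Erd\H{o}s and R. Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem{gleason} A. M. Gleason, \emph{Projective topological spaces}, Illinois J. Math. \textbf{2} (1958), 482--489.

\bibitem{jks} W. B. Johnson, T. Kania and G. Schechtman, \emph{Closed ideals of operators on and complemented subspaces of Banach spaces of functions with countable support}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4471--4485.

\bibitem{kra} J. Kraszewski, \emph{Properties of ideals on the generalized Cantor spaces}, J. Symbolic Logic \textbf{66} (2001), 1303--1320.

\bibitem{kupka} J. Kupka, \emph{A short proof and generalization of a measure theoretic disjointization lemma}, Proc. Amer. Math. Soc. \textbf{45} (1974), 70--72.

\bibitem{lacey} H. E. Lacey, \emph{The Isometric Theory of Classical Banach Spaces}, Springer, 1974.

\bibitem{maharam} D. Maharam, \emph{On homogeneous measure algebras}, Proc. Nat. Acad. Sci. U.S.A. \textbf{28} (1942), 108--111.

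\bibitem{pel} A. Pe\l czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. \textbf{19} (1960), 209--228.

\bibitem{plebanek} G. Plebanek, \emph{On isomorphisms of Banach spaces of continuous functions}, Israel J. Math. \textbf{209} (2015), 1--13.

\bibitem{ros2} H. P. Rosenthal, \emph{On injective Banach spaces and the spaces $L^\infty(\mu)$ for finite measures $\mu$}, Acta Math. \textbf{124} (1970), 205--248.

\bibitem{ros1} H. P. Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. \textbf{37} (1970), 13--36.

\bibitem{shelah} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\end{thebibliography}
\end{document}
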